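\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}

\begin{document}

\title{Anomaly Factorization by Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Liu and Zhang used modular forms to extend the Green-Schwarz and Schwarz-Witten factorization formulas to gauge bundles of arbitrary ranks, twisted by a complex line bundle. We give a short elementary proof of their theorem, on the level of differential forms. One substitution absorbs the line bundle, the ranks and the exponential correction, and what remains is the vanishing of four numerical coefficients. The same calculation gives the degree $8$ factor explicitly and yields the Alvarez-Gaum\'e-Witten formula.
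\end{abstract}

\maketitle

\section*{Introduction}

Consider a fiber bundle $Z\to X\to B$ with $10$ dimensional fibers, and give its vertical tangent bundle $TZ$ a metric and the corresponding Levi-Civita connection. All characteristic forms below are Chern-Weil forms (cf. \cite{Z}), with the connections omitted from the notation. A subscript $\CC$ indicates complexification, and $\omega^{(j)}$ is the part of degree $j$ of a form $\omega$.

The absence of gravitational anomalies in type IIB superstring theory is expressed by the formula of Alvarez-Gaum\'e and Witten \cite{AW},
\begin{equation}\label{AGW}
\{L(TZ)\}^{(12)}=8\{\Ah(TZ)\ch(T_\CC Z-2)\}^{(12)}.
\end{equation}

In type I theory the anomaly is a product. Take Euclidean vector bundles $F_1,F_2$ over $X$, of ranks $m,n$ and with Euclidean connections, and put
\begin{equation}\label{p}
p=p_1(TZ)-p_1(F_1)+p_1(F_2).
\end{equation}
If $m=n+32$, then
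\begin{equation}\label{SW}
\{\Ah(TZ)\ch(\wedge^2{F_1}_\CC+S^2{F_2}_\CC-{F_1}_\CC\otimes{F_2}_\CC+T_\CC Z-2)\}^{(12)}=p\,Y_0,
\end{equation}
where
\begin{equation}\label{Y0}
\begin{split}
24\,Y_0={}&\frac{4p_2(TZ)-3p_1(TZ)^2}{8}+\frac12\,p_1(TZ)\bigl(p_1(F_1)-p_1(F_2)\bigr)\\
&-2p_1(F_1)^2+4p_2(F_1)+2p_1(F_2)^2-4p_2(F_2).
\end{split}
\end{equation}
For $n=0$ this is due to Green and Schwarz \cite{GS}. For general $n$ it is the formula of Schwarz and Witten \cite{SW}, who were revisiting a system studied by Sugimoto \cite{Su}. Besides direct expansion, \cite[Section 3.3]{SW} describes a derivation which takes (\ref{AGW}) as input and writes the anomaly as the degree $12$ part of a square.

Han, Liu and Zhang \cite[Theorem 1.1]{HLZ} removed the condition $m=n+32$ and added a twist by a complex line bundle $\xi$. Their proof, which builds on \cite{Liu,HZ,HLZ0}, is the only earlier proof of the general statement known to us. It constructs a modular form of weight $6$ over $\Gamma^0(2)$ from theta functions and the Eisenstein series $E_2$, invokes the structure of the ring of such forms, and compares three Fourier coefficients of an infinite tensor product.

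In this paper we prove their theorem using neither modular forms nor any known anomaly formula. The point is that the twisted anomaly is the untwisted Green-Schwarz anomaly of the two virtual bundles
\begin{equation}\label{virtual}
TZ+\xi-\xi^2\qquad\text{and}\qquad F_1-F_2-(m-n-32)-3(\xi-2),
\end{equation}
of real ranks $10$ and $32$. Here the line bundle $\xi$ and its tensor square $\xi^2$ are regarded as real plane bundles. The exponential terms in the theorem come from subtracting $p$ from the Chern character of the first virtual bundle. After this subtraction the two Chern characters agree in degree $4$, so there is nothing left to factorize. One has only to see that a polynomial with four terms is zero.

That last check, Lemma \ref{vanish}, is a special case of the classical computation of \cite{GS}, written in components of the Chern character. Treating $F_1-F_2$ as one object through formula (\ref{lambda}) below is taken from \cite[Section 3.3]{SW}; see also Freed \cite{F} for a treatment of the type I anomaly in $KO$-theory. Multiples of a line bundle are subtracted from the tangent bundle in Han and Huang \cite[Section 3.2]{HH}, and the form $p_1-3c^2$ which appears below is familiar from generalized Witten genera \cite{CHZ,HHLZ}. Our contribution is the substitution (\ref{subst}), which reduces the whole theorem to the lemma.

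Section 1 contains the statements. The theorem is proved in Sections 2.1--2.3. Section 2.4, which is not needed for that proof, computes the degree $8$ factor and recovers (\ref{AGW}).

\section{The Factorization Formulas}

In this section we state the theorem of Han, Liu and Zhang together with an explicit form of it.

Keep $TZ$, $F_1$, $F_2$ and $p$ as above, now with $m$ and $n$ arbitrary, and put $k=m-n-32$. Fix an oriented Euclidean plane bundle $\xi$ over $X$ with a Euclidean connection. Write $c$ for its Euler form and $\widetilde{\xi_\CC}=\xi_\CC-2$. Define
\begin{align}
\fB&=\wedge^2{F_1}_\CC+S^2{F_2}_\CC-{F_1}_\CC\otimes{F_2}_\CC+T_\CC Z+\frac{k(k+1)}2-2-k({F_1}_\CC-{F_2}_\CC),\label{B}\\
\fA&=\fB+5\,\widetilde{\xi_\CC}\otimes\widetilde{\xi_\CC}+3(k+1-{F_1}_\CC+{F_2}_\CC)\otimes\widetilde{\xi_\CC}.\label{A}
\end{align}
The quotient $(e^{p/24}-1)/p$ is to be read as a power series in $p$.

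\begin{theorem}[Han-Liu-Zhang]\label{main}
As differential forms on $X$,
\begin{equation}\label{twisted}
\{\Ah(TZ)e^{\frac c2}\ch(\fA)\}^{(12)}
=p\left\{-\frac{e^{\frac p{24}}-1}{p}\,\Ah(TZ)e^{\frac c2}\ch(\fA)+e^{\frac p{24}}\Ah(TZ)e^{\frac c2}\right\}^{(8)}.
\end{equation}
In particular, for trivial $\xi$,
\begin{equation}\label{untwisted}
\{\Ah(TZ)\ch(\fB)\}^{(12)}
=p\left\{-\frac{e^{\frac p{24}}-1}{p}\,\Ah(TZ)\ch(\fB)+e^{\frac p{24}}\Ah(TZ)\right\}^{(8)}.
\end{equation}
\end{theorem}

Let $Y$ be the $8$-form $\{\cdots\}^{(8)}$ on the right of (\ref{twisted}). Its value for trivial $\xi$ and $m=n+32$ is recorded in \cite[Remark 1.1]{HLZ}. The general value is as follows.

\begin{proposition}\label{explicit}
For all $m$, $n$ and $\xi$, with $Y_0$ given by (\ref{Y0}),
\begin{equation}\label{Y}
Y=Y_0-\frac{c^2}{32}\bigl(p_1(TZ)+2p_1(F_1)-2p_1(F_2)\bigr)+\frac{35}{64}\,c^4.
\end{equation}
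\end{proposition}

Taking $\xi$ trivial, with the trivial connection, gives

\begin{corollary}
For all $m$ and $n$ one has $\{\Ah(TZ)\ch(\fB)\}^{(12)}=p\,Y_0$. The case $k=0$ is the Schwarz-Witten formula (\ref{SW}), and the case $k=n=0$ is the Green-Schwarz formula.
\end{corollary}

\section{Derivation of the Factorization Formulas by Substitution}

In this section we fix notation, prove the vanishing lemma, and substitute into it.

\subsection{Preliminaries}
Forms of degree above $12$ play no role and are discarded. We work in the commutative ring $\mathcal R=\bigoplus_{j=0}^3\Omega^{4j}(X)$. For $u\in\mathcal R$ write $u_j=u^{(4j)}$, and set
\[
\psi u=\sum_j4^ju_j,\qquad
\lambda(u)=\frac{u^2-\psi u}{2},\qquad
A(u)=\exp\left(-\frac{u_1}{24}+\frac{u_2}{240}-\frac{u_3}{504}\right).
\]
Clearly
\begin{equation}\label{add}
\lambda(u+w)=\lambda(u)+uw+\lambda(w),\qquad A(u+w)=A(u)A(w).
\end{equation}

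Let $E$ be a Euclidean bundle with a Euclidean connection, and let $\pm x_i$ be the formal Chern roots of $E_\CC$, together with $0$ if the rank is odd. Identities in Chern roots are identities of invariant polynomials in the curvature, so they hold for forms. Put $u=\ch(E_\CC)$. Then
\[
u=\dim E+\sum_i\left(x_i^2+\frac{x_i^4}{12}+\frac{x_i^6}{360}\right),\qquad
\log\frac{x/2}{\sinh(x/2)}=-\frac{x^2}{24}+\frac1{240}\cdot\frac{x^4}{12}-\frac1{504}\cdot\frac{x^6}{360}+\cdots,
\]
and therefore
\begin{equation}\label{Ahat}
u_1=p_1(E),\qquad A(u)=\prod_i\frac{x_i/2}{\sinh(x_i/2)}=\Ah(E).
\end{equation}
Since $\psi$ doubles each root, $\ch(\wedge^2E_\CC)=\frac12(u^2-\psi u)=\lambda(u)$ and $\ch(S^2E_\CC)=\frac12(u^2+\psi u)=\lambda(-u)$. So by (\ref{add}), the form $f=\ch({F_1}_\CC-{F_2}_\CC)$ satisfies
\begin{equation}\label{lambda}
\lambda(f)=\ch(\wedge^2{F_1}_\CC+S^2{F_2}_\CC-{F_1}_\CC\otimes{F_2}_\CC).
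\end{equation}

\subsection{The vanishing lemma}
The forms in the next statement need not come from vector bundles.

\begin{lemma}\label{vanish}
If $t,v\in\mathcal R$ satisfy $t_0=10$, $v_0=32$ and $t_1=v_1$, then
\[
\{A(t)(\lambda(v)+t-2)\}^{(12)}=0.
\]
\end{lemma}

\begin{proof}
As $v_0=32$, we have $\lambda(v)=496+30v_1+(24v_2+\frac12v_1^2)+v_1v_2$. Write $t_1=v_1=24a$, $t_2=240b$ and $t_3=504d$. Grouping terms by degree,
\begin{equation}\label{expand}
\begin{split}
A(t)&=1-a+\left(\tfrac12a^2+b\right)-\left(\tfrac16a^3+ab+d\right),\\
\lambda(v)+t-2&=504+744a+(288a^2+240b+24v_2)+(24av_2+504d).
\end{split}
\end{equation}
The degree $12$ part of the product is
\[
(504-504)\,d+(24-24)\,av_2+(744-240-504)\,ab+(372-288-84)\,a^3=0.\qedhere
\]
\end{proof}

\subsection{Derivation of Theorem \ref{main}}
Let $s=\ch(\widetilde{\xi_\CC})=e^c+e^{-c}-2$. Then $s_0=0$, $s_1=c^2$ and $\psi s=e^{2c}+e^{-2c}-2=s^2+4s$. We substitute
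\begin{equation}\label{subst}
t=\ch(T_\CC Z)+s-\psi s-p,\qquad v=f-k-3s.
\end{equation}
The lemma applies, because $t_0=10$, $v_0=32$ and $t_1=p_1(F_1)-p_1(F_2)-3c^2=v_1$.

For the first factor in the lemma, (\ref{add}) and (\ref{Ahat}) give
\begin{equation}\label{first}
A(t)=\Ah(TZ)\cdot\frac{c/2}{\sinh(c/2)}\cdot\frac{\sinh c}{c}\cdot e^{\frac p{24}}
=e^{\frac p{24}}\Ah(TZ)\cosh\frac c2.
\end{equation}
For the second factor, (\ref{add}) and $\psi s=s^2+4s$ give
\begin{align*}
\lambda(v)&=\lambda(f)-(k+3s)f+\tfrac12\bigl((k+3s)^2+k+3s^2+12s\bigr),\\
t-2&=\ch(T_\CC Z)-2-s^2-3s-p.
\end{align*}
Adding these and using (\ref{lambda}), (\ref{B}) and (\ref{A}), we get
\begin{equation}\label{second}
\begin{split}
\lambda(v)+t-2&=\lambda(f)+\ch(T_\CC Z)+\frac{k(k+1)}2-2-kf+5s^2+3(k+1-f)s-p\\
&=\ch(\fA)-p.
\end{split}
\end{equation}

All components of $e^{c/2}-\cosh(c/2)$ have degree $2$ modulo $4$, so $e^{c/2}$ and $\cosh(c/2)$ are interchangeable when we take parts of degree $8$ or $12$. Thus Lemma \ref{vanish} says that
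\[
\{e^{\frac p{24}}\Ah(TZ)e^{\frac c2}\ch(\fA)\}^{(12)}=p\,\{e^{\frac p{24}}\Ah(TZ)e^{\frac c2}\}^{(8)}.
\]
Writing $e^{p/24}=1+p\cdot\frac{e^{p/24}-1}{p}$ on the left turns this into (\ref{twisted}). For the trivial bundle $\xi$ with the trivial connection, $c=s=0$ and we obtain (\ref{untwisted}). This completes the proof of Theorem \ref{main}. \qed

\subsection{The degree $8$ factor and the type IIB formula}

\begin{proof}[Proof of Proposition \ref{explicit}]
Take $t,v$ from (\ref{subst}) and $a,b$ as in the proof of Lemma \ref{vanish}. Put $y=p/24$ and $W=\frac1{24}A(t)(\lambda(v)+t-2)$. By (\ref{first}) and (\ref{second}),
\[
Y=\left\{e^{-y}A(t)-\frac{1-e^{-y}}{y}\,W\right\}^{(8)}.
\]
From (\ref{expand}) we have $W=21+10a+(v_2+31b-\frac{17}2a^2)$. Hence
\begin{align*}
Y&=\tfrac12(a+y)^2+b-\left(v_2+31b-\tfrac{17}2a^2-5ay+\tfrac72y^2\right)\\
&=3(a+y)(3a-y)-30b-v_2.
\end{align*}
Since $\ch(E_\CC)^{(8)}=\frac1{12}(p_1(E)^2-2p_2(E))$, the quantities here are
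\begin{align*}
24(a+y)&=p_1(TZ)-3c^2,\\
24(3a-y)&=4p_1(F_1)-4p_1(F_2)-p_1(TZ)-9c^2,\\
96\cdot30b&=p_1(TZ)^2-2p_2(TZ)-15c^4,\\
12v_2&=p_1(F_1)^2-2p_2(F_1)-p_1(F_2)^2+2p_2(F_2)-3c^4.
\end{align*}
Inserting them gives (\ref{Y}).
\end{proof}

Finally, the three classical formulas are derived in \cite{HLZ} from one modular pair, and here too they have a common source. Let $\pm x_1,\dots,\pm x_5$ be the Chern roots of $T_\CC Z$, so that $L(TZ)=\prod_j x_j/\tanh x_j$. Take
\[
t=\ch(T_\CC Z),\qquad v=32\prod_{j=1}^5\cosh\frac{x_j}4.
\]
This $v$ is chosen to cancel the orientifold term in \cite[(19)]{SW}, and we are running the argument given there backwards. We have $v_1=p_1(TZ)=t_1$, and
\[
\Ah(TZ)\,v^2=2^{10}\prod_j\frac{x_j/4}{\tanh(x_j/4)},\qquad
\Ah(TZ)\,\psi v=2^5\prod_j\frac{x_j/2}{\tanh(x_j/2)}.
\]
By homogeneity, the degree $12$ parts of these two forms are $\frac14\{L(TZ)\}^{(12)}$ and $\frac12\{L(TZ)\}^{(12)}$. Therefore $\{\Ah(TZ)\lambda(v)\}^{(12)}=-\frac18\{L(TZ)\}^{(12)}$, and Lemma \ref{vanish} becomes the Alvarez-Gaum\'e-Witten formula (\ref{AGW}).

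\end{document}
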